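\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Be}{\operatorname{Be}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tw}{\mathsf{w}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tg}{\mathsf{g}}
\newcommand{\tl}{\mathsf{l}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Between Kripke and topological completeness]{Beth completeness lies strictly between Kripke and topological completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intermediate logic, Beth semantics, Kripke incompleteness, frame, coframe, weak subfitness}
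\subjclass[2020]{03B55 (primary); 06D20, 06D22 (secondary)}

\begin{document}

\begin{abstract}
Kripke, Beth and topological semantics for intuitionistic logic produce three increasingly large classes of frames, that is, of complete Heyting algebras. Accordingly, every Kripke complete intermediate logic is Beth complete, and every Beth complete one is topologically complete. Shehtman showed that these two implications cannot both be reversed.

In 2019, Bezhanishvili and Holliday asked which steps of their semantic hierarchy remain strict at the level of logics. We prove that both of these steps do: continuum many intermediate logics are Beth complete but not Kripke complete, and continuum many are topologically complete but not Beth complete. The obstacle is that propositional formulas say nothing directly about infinite meets. We get round it with a test that Arrieta applied to joins of closed sublocales: our logics force a certain lattice to be weakly subfit and non-Boolean, so that it cannot be a coframe.
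\end{abstract}

\maketitle

\section{Introduction}

This note compares three classical interpretations of intuitionistic propositional logic. Kripke semantics evaluates formulas in the upsets of a poset. Beth semantics \cite{Beth} evaluates them in those upsets that contain every point from which they cannot be avoided. Topological semantics evaluates them in the open sets of a space. Bezhanishvili and Holliday \cite{BH} arranged these and other interpretations in a hierarchy, according to the Heyting algebras that they produce. Every algebra of the first kind is of the second kind, every algebra of the second kind is of the third, and both inclusions are proper.

For intermediate logics one therefore has
\begin{equation}\label{hierarchy}
\text{Kripke complete}\ \Longrightarrow\ \text{Beth complete}\ \Longrightarrow\ \text{topologically complete}.
\end{equation}
Since a logic only determines a variety, a proper inclusion between classes of algebras need not give a strict implication in \eqref{hierarchy}. Adapting a construction of Fine \cite{Fine}, Shehtman \cite{She77} found a Kripke incomplete intermediate logic, and Litak \cite{Litak} found continuum many. Bezhanishvili, Gabelaia and Jibladze \cite{BGJ} and, independently, Massas \cite{Massas} extended this incompleteness from upset algebras to all complete bi-Heyting algebras. Shehtman also showed that a topologically complete intermediate logic can be Kripke incomplete (see \cite{She80,She05}). Thus at least one implication in \eqref{hierarchy} is strict, but this does not say which.

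The problem of deciding which steps of the hierarchy are strict for logics was raised in \cite{BH}. For the two steps in \eqref{hierarchy} it reads as follows.
\begin{quote}
\emph{Is there a Beth complete intermediate logic that is not Kripke complete? Is there a topologically complete one that is not Beth complete?}
\end{quote}
To our knowledge, neither question has been answered. The familiar classes of logics are of no help: logics with the finite model property, logics of finite width and subframe logics are all Kripke complete (see \cite{CZ}). The higher steps of the hierarchy, which include Kuznetsov's problem \cite{Kuz}, are not considered here.

We answer both questions affirmatively, with continuum many examples in each case (Corollary~\ref{main}). All the examples come from one countable space, in which all points but one have a least neighbourhood. The neighbourhoods of the remaining point are given by a filter on $\N$. The cofinite filter answers the first question, and a free ultrafilter answers the second.

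The idea comes from point-free topology. Arrieta \cite{Arrieta} proved that the joins of closed sublocales of a locale need not form a coframe. Instead of computing infima, he showed that his lattice is weakly subfit and not Boolean, which is impossible in a coframe. Upset algebras are coframes, so the same test is a natural way of excluding them. However, weak subfitness is not inherited by Heyting subalgebras, and hence cannot be imposed by formulas. We therefore use an infinite sequence of definable layers, in which the witness for an element of one layer is computed in an earlier layer. The test is then applied to a lattice inside the inverse limit of the layers.

Two further ingredients are borrowed. We make the layers definable by attaching them to a ladder through an antichain, as in Fine's frame \cite{Fine,She77}. The identities that we impose on them are a version of the modal principle with which van Benthem \cite{vB} and Holliday and Litak \cite{HL} obtained incompleteness from complete additivity.

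Section~\ref{sec2} recalls the semantics involved and sets up a calculus of constructible elements. Section~\ref{sec3} constructs the space and shows that its logic is Kripke incomplete. The comparison with Beth semantics is made in Subsection~\ref{sub:beth}.

\section{Preliminaries}\label{sec2}

We refer to \cite{PP12} for frames and to \cite{CZ} for intermediate logics. We work in ZFC, and $0\in\N$. The word \emph{frame} always means a complete Heyting algebra; Kripke frames and Beth frames are simply called posets. A \emph{coframe} is the order dual of a frame, so the frames that are also coframes are the complete bi-Heyting algebras. The upsets of a poset $P$ form such an algebra $\Up(P)$. The open sets of a space $Z$ form a frame $\Omega(Z)$.

We write $\Log(H)$ for the set of formulas valid in a Heyting algebra $H$, and $\Log(Z)$ for $\Log(\Omega(Z))$. A logic $\Lambda$ is \emph{complete for} a class $\mathcal K$ of Heyting algebras if every formula outside $\Lambda$ is refuted in some $H\in\mathcal K$ with $\Lambda\subseteq\Log(H)$. The algebras $\Up(P)$ give \emph{Kripke completeness}, and the algebras $\Omega(Z)$ give \emph{topological completeness}.

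A bounded distributive lattice is \emph{weakly subfit} if for every $a\neq0$ there is $c\neq1$ with $a\vee c=1$ (see \cite{PP16}).

\subsection{Beth semantics}\label{sub:bethdef}
We use the definitions of \cite{BH}. A \emph{path} in a poset $P$ is a nonempty chain that contains all its upper bounds. An upset $Q$ is \emph{fixed} if $x\in Q$ whenever every path containing $x$ meets $Q$. Ordered by inclusion, the fixed upsets form a frame $\Be(P)$. A logic is \emph{Beth complete} if it is complete for the frames of this form.

For an upset $Q$, let $[Q]$ be the set of paths that meet $Q$. These sets form a topology on the set of all paths, and $Q\mapsto[Q]$ is an isomorphism from $\Be(P)$ onto this topology \cite{BH}. Call a space \emph{nested} if each point has a base of open neighbourhoods that is totally ordered by inclusion. The space of paths is nested, since the sets $[{\uparrow}x]$ with $x\in\pi$ form a base at the path $\pi$. Hence
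\begin{quote}
\emph{every frame $\Be(P)$ is isomorphic to $\Omega(Z)$ for a nested space $Z$.}
\end{quote}

\subsection{Constructible elements}
Let $E(H)\supseteq H$ be the Boolean algebra freely generated by the bounded distributive lattice underlying a Heyting algebra $H$. The symbols $\neg$ and $\sm$ always denote complement and difference in $E(H)$. Each $e\in E(H)$ is a finite join $\bigvee_i(x_i\sm y_i)$ with $x_i,y_i\in H$, and its \emph{closure} is
\[
\ol e=\neg\textstyle\bigwedge_i(x_i\to y_i).
\]
This is the least element above $e$ whose complement lies in $H$, and closure preserves finite joins \cite{MT}. If $H=\Omega(Z)$, then $E(H)$ is the field of sets generated by the open sets, with the usual closure.

A \emph{term} is an expression built from variables by Boolean operations and closure. Its variables take values in $H$, and its value lies in $E(H)$. By induction, every term $\tau$ can be rewritten, uniformly in $H$, as a finite join $\bigvee_i(\psi_i\sm\chi_i)$, where $\psi_i$ and $\chi_i$ are intuitionistic formulas. The formula $\varphi_\tau=\bigwedge_i(\psi_i\to\chi_i)$ then satisfies
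\begin{equation}\label{translate}
\tau=0\iff\varphi_\tau=1
\end{equation}
in every Heyting algebra and under every valuation.

We call $C\in E(H)$ \emph{discrete} if $C\wedge\ol{C\wedge x}\le x$ for all $x\in H$. We write $B(C)$ for the Boolean algebra $\{e\in E(H)\mid e\le C\}$.

\begin{lemma}\label{discrete}
Let $H$ be a frame and let $C\in E(H)$ be discrete. Then $B(C)=\{C\wedge x\mid x\in H\}$, and $B(C)$ is complete, with $\bigvee_i(C\wedge x_i)=C\wedge\bigvee_ix_i$. In particular, if $H=\Omega(Z)$, then joins in $B(C)$ are unions.
\end{lemma}

\begin{proof}
For $x\in H$, discreteness gives $C\sm x=C\wedge\neg\ol{C\wedge x}$, and $\neg\ol{C\wedge x}\in H$. So the lattice $\{C\wedge x\mid x\in H\}$ is closed under complements in $B(C)$. Since it generates $B(C)$, it equals $B(C)$.

Suppose that $C\wedge x_i\le e\le C$ for all $i$. Then each $x_i$ is disjoint from $C\sm e$, so it lies below the element $\neg\ol{C\sm e}$ of $H$. The same then holds for $\bigvee_ix_i$, whence $C\wedge\bigvee_ix_i\le e$.
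\end{proof}

For discrete $C$ and $C'$, the \emph{closure map} $B(C')\to B(C)$ sends $e$ to $C\wedge\ol e$. It preserves finite joins, including $0$.

\section{The counterexamples}\label{sec3}

\subsection{A construction of a countable space}
Fix a proper filter $F$ on $\N$ containing the cofinite sets, and an infinite set $J=\{h(0)<h(1)<\cdots\}\subseteq\N$. The set $J$ only serves to produce many logics, and the reader may take $J=\N$.

Let $X$ consist of the distinct points $m$, $w_n$, $a_n$, $s_{j,n}$, $t_{j,n}$, $u_{j,n}$ for $j,n\in\N$, and let $Y=X\cup\{\infty\}$. Put $W=\{w_n\mid n\in\N\}$ and
\[
R=\{\infty\},\quad S_j=\{s_{j,n}\mid n\in\N\},\quad T_j=\{t_{j,n}\mid n\in\N\},\quad U_j=\{u_{j,n}\mid n\in\N\}.
\]
The \emph{layers} $C_0,C_1,C_2,\dots$ are the sets $R,S_0,T_0,U_0,S_1,T_1,U_1,\dots$, in this order. Give $X$ the partial order generated by the following relations:
\begin{enumerate}[label=(\alph*)]
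\item $w_n<w_i$ for $i\le n-2$;
\item $a_n<m$, and $a_n<w_i$ for $i\le n+1$;
\item $y<a_i$ for $y\in C_k$, $k\ge1$ and $i\ge h(k)$;
\item $s_{j,n}<t_{j,n}<s_{j+1,n}$;
\item $s_{j,n}<u_{j,n}$, and $u_{j,n}<s_{j+1,i}$ for $i<n$.
\end{enumerate}
Thus $W$ is the Rieger--Nishimura ladder. A set $V\subseteq Y$ is declared open if $V\cap X$ is an upset of $X$ and
\[
\infty\in V\ \Longrightarrow\ \{n\mid s_{0,n}\in V\}\in F\ \text{ and }\ a_i\in V\text{ for all }i\ge h(0).
\]
This defines a space $Y=Y_{F,J}$.

We say that $y$ \emph{sees} $z$ if $y\in\ol{\{z\}}$. For $y\in X$ this means that $y\le z$. The relations (d) and (e) always lead from a layer to a later one, so the following facts can be read off the definition.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} The maximal points of $X$ are $w_0$, $w_1$ and $m$. Every nonempty open set contains one of them, and every point outside $W\cup\{m\}$ sees all three. The only maximal point seen by $w_2$ is $w_0$, whereas $w_n$ sees both $w_0$ and $w_1$ for $n\ge3$.
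\item\label{Y2} A point of $C_k$ sees all of $W$, and it sees $a_i$ if and only if $i\ge h(k)$.
\item\label{Y3} Each layer is a discrete subspace. For $e\subseteq S_0$, one has $\infty\in\ol e$ if and only if $\{n\mid s_{0,n}\in e\}$ meets every member of $F$.
\end{enumerate}

The following terms in two variables $p,q$ do not depend on $F$ or $J$. With the convention $\ta_{-1}=0$, put
\begin{gather*}
\tl=\neg\ol p,\qquad \tw_0=\tl\wedge q,\qquad \tw_1=\tl\sm\ol q,\qquad
\tw_{n+2}=(\tl\wedge\ol{\tw_n})\sm(\tw_n\vee\ol{\tw_{n+1}}),\\
\ta_n=\ol{\tw_{n+1}}\sm(\tl\vee\ol{\tw_{n+2}}),\qquad
\tg=\ol p\wedge\ol{\tw_2}\wedge\ol{\,\tl\wedge\ol{\tw_0}\wedge\ol{\tw_1}\,},\\
\tc_n=(\tg\wedge\ol{\ta_n}\wedge\ol{\ta_{n+1}})\sm\ol{\ta_{n-1}}.
\end{gather*}

\begin{lemma}\label{rigid}
For every choice of $p,q\in\Omega(Y)$, one of the following holds:
\begin{enumerate}
\item $\tc_n=\varnothing$ for all $n$;
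\item $\tc_{h(k)}=C_k$ for all $k$, and $\tc_n=\varnothing$ for $n\notin J$.
\end{enumerate}
The second case occurs for $p=\{m\}$ and $q=\{w_0\}$.
\end{lemma}

\begin{proof}
If $\tg=\varnothing$, then (1) holds. Suppose that $\tg\neq\varnothing$. We first show that
\begin{equation}\label{start}
m\in p,\qquad \tl=W,\qquad \tw_0=\{w_0\},\qquad \tw_1=\{w_1\}.
\end{equation}
Since $p\neq\varnothing$, it contains a maximal point, and so $\tl\subseteq W\cup\{m\}$ by \ref{Y1}. The sets $\tw_0$ and $\tw_1$ are disjoint open subsets of $\tl$, and some point of $\tl$ lies in the closure of both. This point sees two different maximal points, one in each set. As it belongs to $W\cup\{m\}$, these are $w_0$ and $w_1$, in some order. Hence $w_0,w_1\notin p$. It follows that $m\in p$ and $p\cap W=\varnothing$, so $\tl=W$.

Next, $\tw_2\neq\varnothing$. A point of $\tw_2$ lies in $W$, is outside $\tw_0$, and sees no point of $\tw_1$. So it is not maximal, and the only maximal point that it sees is the one in $\tw_0$. By \ref{Y1} it is $w_2$. Therefore $w_0\in\tw_0$ and $w_1,w_2\notin\tw_0$. Since $\tw_0$ is an upset of $W$, we get $\tw_0=\{w_0\}$. Finally, $W$ is open, so $\tw_1=W\sm\ol{q\cap W}=W\sm\ol{\{w_0\}}=\{w_1\}$. This proves \eqref{start}, which clearly also holds for $p=\{m\}$ and $q=\{w_0\}$.

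It remains to derive (2) from \eqref{start}. Apart from $w_n$, the only point of $W$ that sees $w_n$ but not $w_{n+1}$ is $w_{n+2}$. So $\tw_n=\{w_n\}$ by induction. The only point outside $W$ that sees $w_{n+1}$ but not $w_{n+2}$ is $a_n$, so $\ta_n=\{a_n\}$. Every point of a layer sees $m$, $w_2$ and $w_3$, and hence lies in $\tg$. Only points of layers see both $a_n$ and $a_{n+1}$. Now (2) follows from \ref{Y2}.
\end{proof}

From now on, $H$ is a frame with $\Log(Y)\subseteq\Log(H)$, and $p,q$ are arbitrary elements of $H$. We write $C_k$ also for the value of $\tc_{h(k)}$ in $E(H)$, and we name these elements $R,S_j,T_j,U_j$ as before. The next proposition shows that they are discrete, so that we have closure maps
\[
\alpha_j\colon B(S_{j+1})\to B(T_j),\qquad \beta_j\colon B(T_j)\to B(S_j),\qquad \rho\colon B(S_0)\to B(R).
\]
We define three maps $\iota_j,\delta_j,\mu_j\colon B(S_{j+1})\to B(S_j)$. The first is $\iota_j=\beta_j\alpha_j$. The second is the composite of the closure maps $B(S_{j+1})\to B(U_j)\to B(S_j)$. The third is $\mu_j(e)=\iota_j(e)\sm\delta_j(e)$.

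\begin{proposition}\label{identities}
Each $C_k\in E(H)$ is discrete, and the following hold for all $j$:
\begin{enumerate}
\item\label{id1} $\alpha_j$ and $\beta_j$ are Boolean homomorphisms;
\item\label{id2} $\iota_j\delta_{j+1}=\delta_j\iota_{j+1}=\delta_j\mu_{j+1}$;
\item\label{id3} $\rho\mu_0$ is constantly $0$, and $\rho(S_0)=R$;
\item\label{id4} if $F$ is an ultrafilter, then $\rho$ is a Boolean homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a transfer principle. Let $\tau$ be built from the terms $\tc_{h(k)}$ and a new variable $x$ by Boolean operations and closure, and let $l\in\N$. Suppose that $\tc_{h(l)}\wedge\tau$ is empty for all $x\in\Omega(Y)$ when each $\tc_{h(k)}$ is read as the $k$th layer of $Y$. By Lemma~\ref{rigid}, this term is then empty under \emph{every} valuation of $p,q,x$ in $\Omega(Y)$. By \eqref{translate} and $\Log(Y)\subseteq\Log(H)$, it vanishes under every valuation in $H$.

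Apply this to $\tau=\ol{\tc_{h(l)}\wedge x}\sm x$. By \ref{Y3}, we obtain that $C_l$ is discrete in $E(H)$. By Lemma~\ref{discrete}, a variable ranging over $B(C_k)$ can now be replaced by $C_k\wedge x$. Closure maps preserve finite joins, so in (\ref{id1}) and (\ref{id4}) only preservation of complements is at issue. Thus each assertion consists of equations, in at most one such variable, between elements of some $B(C_l)$. Taking for $\tau$ the symmetric difference of the two sides, we see that it is enough to check these equations for the layers of $Y$.

Identify each of $S_j$, $T_j$, $U_j$ with $\N$ through the second index. By (d), the maps $\alpha_j$, $\beta_j$ and $\iota_j$ become the identity of $\mathcal P(\N)$. By (e), for nonempty $e\subseteq\N$ we have
\[
\delta_j(e)=\{n\mid n>\min e\},\qquad \mu_j(e)=\{\min e\},
\]
and both maps send $\varnothing$ to $\varnothing$. This gives (\ref{id1}) and (\ref{id2}). By \ref{Y3}, $\rho(e)=R$ if $e$ meets every member of $F$, and $\rho(e)=\varnothing$ otherwise. Since $F$ is proper and contains the cofinite sets, (\ref{id3}) follows. If $F$ is an ultrafilter, then $\rho(e)=R$ exactly when $e\in F$, which gives (\ref{id4}).
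\end{proof}

\subsection{A weakly subfit lattice}
Since the $\iota_j$ are Boolean homomorphisms, the inverse limit
\[
A=\Bigl\{\,e=(e_j)_j\in\prod_{j\in\N}B(S_j)\ \Big|\ e_j=\iota_j(e_{j+1})\text{ for all }j\,\Bigr\}
\]
is a Boolean subalgebra of the product. We write $e'$ for the complement of $e$ in $A$. The map $\nu\colon A\to B(R)$ given by $\nu(e)=\rho(e_0)$ preserves finite joins. Hence
\[
D=\{0\}\cup\{e\in A\mid\nu(e')=0\}
\]
is a bounded sublattice of $A$. For the layers of $Y$ itself, $A$ is $\mathcal P(\N)$ and $D$ is $F\cup\{\varnothing\}$. When $F$ is the cofinite filter, this is the cofinite topology on $\N$.

\begin{theorem}\label{ws}
The lattice $D$ is weakly subfit. If $R\neq0$, then it is not Boolean.
\end{theorem}

\begin{proof}
For $e\in A$, define $\delta e$ by $(\delta e)_j=\delta_j(e_{j+1})$. By Proposition~\ref{identities}\,(\ref{id2}),
\[
\iota_j\delta_{j+1}(e_{j+2})=\delta_j\iota_{j+1}(e_{j+2})=\delta_j(e_{j+1}),
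\]
so $\delta e\in A$. Put $\mu e=e\wedge(\delta e)'\in A$, so that $(\mu e)_j=\mu_j(e_{j+1})$. The second equation of Proposition~\ref{identities}\,(\ref{id2}) gives $\delta\mu e=\delta e$. Therefore $\mu e=0$ implies $\delta e=0$, and then $e=\mu e=0$. Moreover, $\nu(\mu e)=\rho\mu_0(e_1)=0$ by Proposition~\ref{identities}\,(\ref{id3}). We have shown that
\begin{equation}\label{mu}
\mu e\le e,\qquad \nu(\mu e)=0,\qquad\text{and}\qquad e\neq0\implies\mu e\neq0.
\end{equation}

Let $a\in D$ be nonzero and put $c=(\mu a)'$. By \eqref{mu}, we have $c\in D$, $c\neq1$ and $a\vee c=1$. So $D$ is weakly subfit.

Now assume that $R\neq0$. Then $\nu(1)=\rho(S_0)=R\neq0$, so $1\neq0$ in $A$. Let $b=\mu1$. By \eqref{mu}, $b\neq0$ and $b'\in D$. A complement of $b'$ in $D$ would have to be $b$. But $\nu(b')=\nu(b')\vee\nu(b)=\nu(1)\neq0$, so $b\notin D$.
\end{proof}

The next lemma is the test used in \cite{Arrieta}, where it is derived from a formula for pseudocomplements in \cite[Proposition~6.1]{PP16}. We include a direct proof.

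\begin{lemma}\label{test}
A weakly subfit coframe is a Boolean algebra.
\end{lemma}

\begin{proof}
Given $a$, the coframe law provides a least $b$ with $a\vee b=1$. If $a\wedge b\neq0$, choose $c\neq1$ with $(a\wedge b)\vee c=1$. Then $a\vee c=1$, so $b\le c$, and hence $c=b\vee c=1$. This is a contradiction, so $b$ is a complement of $a$.
\end{proof}

\begin{corollary}\label{collapse}
If $\rho$ and all the $\alpha_j$ and $\beta_j$ preserve arbitrary joins, then $R=0$.
\end{corollary}

\begin{proof}
The product $\prod_jB(S_j)$ is a complete Boolean algebra by Lemma~\ref{discrete}. By hypothesis, $A$ is closed under its joins and meets, and $\nu$ preserves all joins. Hence the filter $\{e\in A\mid\nu(e')=0\}$ is closed under all meets, and $D$ is closed under all joins and meets of $A$. So $D$ is a coframe. By Theorem~\ref{ws} and Lemma~\ref{test} it is Boolean, and the second part of Theorem~\ref{ws} gives $R=0$.
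\end{proof}

Let $\varphi$ be the formula associated with the term $\tc_{h(0)}$ by \eqref{translate}. It is valid in $H$ exactly when $R=0$ for all $p,q\in H$. By Lemma~\ref{rigid}, $\varphi\notin\Log(Y)$.

\begin{theorem}\label{coframe}
If the frame $H$ is also a coframe, then $\varphi\in\Log(H)$. Hence $\Log(Y)$ is not complete for complete bi-Heyting algebras, and in particular it is not Kripke complete.
\end{theorem}

\begin{proof}
By Corollary~\ref{collapse}, it suffices to show that every closure map $d\colon B(C')\to B(C)$ between discrete elements preserves arbitrary joins. Let $e=\bigvee_ie_i$ in $B(C')$, and let $f$ be the complement of $\bigvee_id(e_i)$ in $B(C)$. We must show that $f\wedge\ol e=0$.

Write $f$ as a finite join $\bigvee_l(y_l\sm z_l)$ with $y_l,z_l\in H$. For $x\in H$, the inequality $f\le x$ says that $y_l\le z_l\vee x$ for all $l$. By the coframe law there is a least such $x$, say $x_0$. For each $i$ we have $f\le\neg\ol{e_i}\in H$. Hence $x_0\le\neg\ol{e_i}$, and so $e_i\le C'\sm x_0$. Taking the join in $B(C')$ gives $e\le\neg x_0$. Therefore $\ol e\le\neg x_0\le\neg f$.
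\end{proof}

\subsection{What happens for Beth semantics?}\label{sub:beth}
Theorem~\ref{coframe} holds for every filter $F$ as above. Beth semantics, in contrast, distinguishes between filters. We start with the cofinite one. The poset used below is a variant of the Bethification of a poset from \cite{BH}.

\begin{proposition}\label{isbeth}
If $F$ is the cofinite filter, then $\Omega(Y)\cong\Be(P)$ for a countable poset $P$.
\end{proposition}

\begin{proof}
For $k\in\N$, put $N_k(y)={\uparrow}y$ if $y\in X$, and
\[
N_k(\infty)=\{\infty\}\cup{\uparrow}\bigl(\{s_{0,n}\mid n\ge k\}\cup\{a_i\mid i\ge h(0)\}\bigr).
\]
For each $y\in Y$, the sets $N_k(y)$ form a decreasing base of open neighbourhoods of $y$. Order $P=Y\times\N$ by
\[
(y,k)<(z,l)\iff k<l\ \text{ and }\ N_l(z)\subseteq N_k(y).
\]
A finite nonempty chain has a strict upper bound, and an infinite chain has no upper bound. So the paths of $P$ are exactly the infinite chains, and each has order type $\omega$.

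We claim that if $(y,k)$ lies on a path $\pi$ and $\mathcal V$ is an open cover of $N_k(y)$, then some member of $\mathcal V$ contains $N_l(z)$ for all sufficiently late $(z,l)\in\pi$. If all elements of $\pi$ have first coordinate $\infty$, any member containing $\infty$ will do. Otherwise, since $X$ is open, there is $(x,n)\in\pi$ above $(y,k)$ with $x\in X$. A member of $\mathcal V$ containing $x$ then contains ${\uparrow}x=N_n(x)$, and hence all later $N_l(z)$. This proves the claim.

For $V\in\Omega(Y)$, consider the upset $\widehat V=\{(y,k)\mid N_k(y)\subseteq V\}$. As $V$ is the union of the sets $N_k(y)$ that it contains, $V\mapsto\widehat V$ is an order embedding. To see that $\widehat V$ is fixed, suppose that every path containing $(y,k)$ meets $\widehat V$, and let $z\in N_k(y)$. Choose $l>k$ with $N_l(z)\subseteq N_k(y)$. The path $\{(y,k)\}\cup\{(z,n)\mid n\ge l\}$ meets $\widehat V$, and this forces $z\in V$. So $(y,k)\in\widehat V$.

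Finally, let $Q$ be a fixed upset and put $V=\bigcup\{N_n(x)\mid(x,n)\in Q\}$. Clearly $Q\subseteq\widehat V$. Let $(y,k)\in\widehat V$ and let $\pi$ be a path containing it. By the claim there are $(x,n)\in Q$ and $(z,l)\in\pi$ with $N_l(z)\subseteq N_n(x)$ and $l>n$. Then $(x,n)<(z,l)$, so $\pi$ meets $Q$. Since $Q$ is fixed, $(y,k)\in Q$. Thus $Q=\widehat V$.
\end{proof}

For an ultrafilter, the Boolean homomorphisms of Proposition~\ref{identities} take over the role of the coframe law.

\begin{proposition}\label{notbeth}
Let $F$ be an ultrafilter, and let $Z$ be a nested space with $\Log(Y)\subseteq\Log(Z)$. Then $\varphi\in\Log(Z)$.
\end{proposition}

\begin{proof}
Take $H=\Omega(Z)$. By Proposition~\ref{identities}\,(\ref{id1}) and (\ref{id4}) and Corollary~\ref{collapse}, it suffices to show that a closure map $d\colon B(C')\to B(C)$ which is a Boolean homomorphism preserves arbitrary joins. By Lemma~\ref{discrete}, these joins are unions.

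Let $z\in d(\bigcup_ie_i)$. The set $G=\{e\in B(C')\mid z\in d(e)\}$ is an ultrafilter of $B(C')$. An element $e$ belongs to $G$ if and only if $z\notin\ol{C'\sm e}$, that is, if and only if $N\cap C'\subseteq e$ for some open neighbourhood $N$ of $z$. Since $Z$ is nested, $G$ has a base that is totally ordered by inclusion.

Suppose that this base has no least member. Then $G$ has a strictly decreasing base $(g_\xi)_{\xi<\lambda}$ indexed by a limit ordinal. The sets $g_\xi\sm g_{\xi+1}$ are nonempty and pairwise disjoint. Let $e\in B(C')$ be the union of those with $\xi$ even. Every $g_\xi$ meets both $e$ and $C'\sm e$, so neither of these sets belongs to $G$. This is impossible.

Hence $G$ has a least member $g$, and $\varnothing\neq g\subseteq\bigcup_ie_i$. Choose $i$ such that $g$ meets $e_i$. Then $C'\sm e_i\notin G$, so $e_i\in G$ and $z\in d(e_i)$.
\end{proof}

\begin{corollary}\label{main}
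Both implications in \eqref{hierarchy} are strict. More precisely:
\begin{enumerate}
\item There are continuum many intermediate logics of the form $\Log(\Be(P))$, with $P$ a countable poset, that are not complete for complete bi-Heyting algebras. These logics are Beth complete but not Kripke complete.
\item There are continuum many intermediate logics of the form $\Log(Y)$, with $Y$ a countable space, that are not complete for nested spaces. These logics are topologically complete but not Beth complete.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{rigid}, the formula $\varphi_{\tc_n}$ belongs to $\Log(Y_{F,J})$ if and only if $n\notin J$. So, for fixed $F$, different infinite sets $J$ give different logics. For (1), let $F$ be the cofinite filter and apply Theorem~\ref{coframe} and Proposition~\ref{isbeth}. For (2), let $F$ be a free ultrafilter. By Proposition~\ref{notbeth}, the logic $\Log(Y_{F,J})$ is not complete for nested spaces. By Subsection~\ref{sub:bethdef}, it is therefore not Beth complete.
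\end{proof}

\begin{remark}
As in \cite{BH}, we allow arbitrary posets, and the posets in part (1) are not trees. The length of the paths, on the other hand, does not matter. Part (1) uses only paths of order type $\omega$, while part (2) excludes paths of any length. Part (2) also excludes all first countable spaces, since these are nested.
\end{remark}

Both separations thus come from one lattice. Formulas force it to be weakly subfit, and to be non-Boolean under any valuation refuting $\varphi$. In a Kripke model it is a coframe, whatever the filter. In a Beth model it need not be one, but it must be when the logic comes from an ultrafilter.

Our logics are defined semantically, and we have not axiomatized them. We do not know whether a finitely axiomatizable intermediate logic can be Beth complete without being Kripke complete.

\end{document}
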